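\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Stronger Lasserre Integrality Gaps for Graph Spanners\\ and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Nazari and Zhang showed that the standard LP for \textsc{Directed $t$-Spanner} still has integrality gap $n^{1/18-O(\eps)}$ after $n^{\Omega(\eps)}$ levels of the Lasserre hierarchy. We raise the exponent to $\frac{t-2}{4t-6}$, which is $1/6$ at stretch $3$ and tends to $1/4$. For undirected $(2k-1)$-spanners with $k\ge 11$ we prove that if graphs of girth greater than $2k$ can have $\Omega(n^{1+\gamma})$ edges, then the gap is at least $n^{\gamma/(1+\gamma)-\eps}$. As $k$ grows, this exponent is asymptotically that of the greedy algorithm, whether or not the Erd\H{o}s girth conjecture holds. For \textsc{Directed Steiner Network} and \textsc{Shallow-Light Steiner Network} we raise the exponent from $1/16$ to $1/4$.
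\end{abstract}

\section{Introduction}

Given a graph $G$ and a stretch $t$, a \emph{$t$-spanner} is a subgraph in which no distance exceeds $t$ times its value in $G$. Finding a $t$-spanner with as few edges as possible is called \textsc{Directed $t$-Spanner} in digraphs and \textsc{Basic $t$-Spanner} in undirected graphs. All graphs in this paper have unit lengths and unit costs.

Known algorithms lose polynomial factors. \textsc{Directed $t$-Spanner} has an $\tilde O(\sqrt n)$-approximation~\cite{BBMRY}, which improves to $\tilde O(n^{1/3})$ for $t=3$~\cite{BBMRY} and $t=4$~\cite{DZ}. For \textsc{Basic $(2k-1)$-Spanner}, the greedy algorithm~\cite{ADDJS} returns a subgraph of girth greater than $2k$. It is therefore an $O(n^\gamma)$-approximation whenever such graphs have $O(n^{1+\gamma})$ edges. One can always take $\gamma=1/k$, and the Erd\H{o}s girth conjecture says that no smaller value works.

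The known hardness of approximation is subpolynomial~\cite{Kor,EP,DKR}, so much of the evidence for polynomial barriers comes from integrality gaps. The flow LP of Dinitz and Krauthgamer has gap $\tilde\Omega(n^{1/3-\eps})$ in digraphs~\cite{DK}. Dinitz and Zhang~\cite{DZ} gave a gap with exponent about $1/(k+2)$ for undirected stretch $2k-1$. Dinitz, Nazari and Zhang~\cite{DNZ} then showed that polynomial gaps survive $n^{\Omega(\eps)}$ levels of Lasserre. For constant stretch $2k-1$, their exponents are $\frac1{18}$ in digraphs and $\min\{\frac1{18},\frac5{32k-6}\}$ in undirected graphs, up to $O(\eps)$. To our knowledge these are still the best Lasserre gaps for both problems.

These bounds leave the hierarchy a lot of room. For instance, they allow it to divide the exponent of the greedy algorithm by six at every large stretch.

\subsection{Our Results and Techniques}

We study the same SDP as~\cite{DNZ} and prove the following.

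\begin{theorem}\label{thm:dir}
Fix an integer $m\ge1$, let $\alpha=\frac{m}{4m+2}$, and fix $0<\eps<\alpha$. If $t\ge m+2$ and $n/t$ is sufficiently large, then the level-$\lfloor (n/t)^{\eps/13}\rfloor$ Lasserre SDP for \textsc{Directed $t$-Spanner} has integrality gap at least $(n/t)^{\alpha-\eps}$.
\end{theorem}

For constant $t\ge3$, taking $m=t-2$ gives the gap $n^{\frac14-\frac1{8t-12}-\eps}$. The exponent is $1/6$ for $t=3$ and $1/5$ for $t=4$. It remains open whether Lasserre gaps can reach the $n^{1/3}$ known for the unlifted LP.

Call $\gamma>0$ \emph{$k$-admissible} if for all large $n$ there is an $n$-vertex graph of girth greater than $2k$ with $\Omega(n^{1+\gamma})$ edges.

\begin{theorem}\label{thm:undir}
Fix $k\ge2$ and a $k$-admissible $\gamma$. Let
\[
\alpha=\max\left\{\min\Big\{\frac16,\frac{\gamma}{1+3\gamma}\Big\},\ \min\Big\{\frac1{12},\frac{\gamma}{1+\gamma}\Big\}\right\},
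\]
and fix $0<\eps<\alpha$. For sufficiently large $n$, the level-$\lfloor n^{\eps/13}\rfloor$ Lasserre SDP for \textsc{Basic $(2k-1)$-Spanner} has integrality gap at least $n^{\alpha-\eps}$.
\end{theorem}

Disjoint unions of the graphs of Lazebnik, Ustimenko and Woldar~\cite{LUW} show that $\frac2{3k-2}$ is $k$-admissible, and that $\frac2{3k-3}$ is $k$-admissible for odd $k$. So unconditionally we get $\alpha\ge\min\{\frac1{12},\frac2{3k}\}$ for every $k$, and $\alpha=\frac16$ for $k=2,3$.

For $k\ge11$ we have $\gamma\le1/k\le1/11$, and hence $\alpha=\gamma/(1+\gamma)$. Thus, if the densest graphs of girth greater than $2k$ have $\Theta(n^{1+\gamma})$ edges, our exponent is within a factor $1+1/k$ of the greedy exponent $\gamma$. Under the girth conjecture it is $1/(k+1)$, which exceeds even the exponent obtained in~\cite{DZ} for the unlifted LP.

The outline of our reductions comes from~\cite{Kor,EP,DK,DNZ}. The edges of a two-prover game become ``outer'' edges, and a spanner must buy them or buy labels that satisfy them. In~\cite{DNZ} the game is the \textsc{Projection Games} instance of~\cite{CMMV}, and every game vertex has its own label gadget. We design a different game, with three features.

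First, every vertex has one of $Q$ colors, and the constraint on an edge depends only on the colors of its ends. One label gadget per color and side then suffices. The game graph can be far larger than the number of colors, and it can be built over any graph of high girth. Its randomness makes the game locally consistent, while the constraints between colors force lists of nearly $Q$ labels per vertex.

Second, the labels are short. Each constraint compares values in a space of size $Q^2$, and there are only $Q^3$ labels. The gadgets therefore have $O(Q^4)$ vertices in total, which is the source of the exponent $1/4$. With labels this short, two constraints at a vertex are not independent, so the usual expansion argument does not apply. We instead view a linear combination of constraints as a polynomial-valued flow, and count such flows along an $st$-numbering.

Third, our constraints factor into elementary linear maps. A butterfly-like network of depth $m$ with $O(mQ^{4+2/m})$ edges checks all of them at once. This is how larger stretch yields a larger gap.

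\paragraph{Extensions.}
\textsc{Directed Steiner Network} (DSN) asks for a smallest subgraph of a digraph that connects given ordered pairs. \textsc{Shallow-Light Steiner Network} (SLSN) asks for a smallest subgraph of an undirected graph that connects given pairs within a distance bound $L$. The Lasserre gaps in~\cite{DNZ} for both problems have exponent $1/16$. For comparison, unit-cost DSN has an $O(n^{4/7+\eps})$-approximation~\cite{AB}. We prove the following in Appendix~\ref{app:ext}.

\begin{theorem}\label{thm:ext}
Fix $0<\eps<1/4$. For sufficiently large $n$, the level-$\lfloor n^{\eps/26}\rfloor$ Lasserre SDPs for DSN and for SLSN have integrality gap at least $n^{1/4-\eps}$.
\end{theorem}

\paragraph{Lift-and-Project and Linear Constraints.}
The passage from an expanding linear system to a Lasserre solution is due to Grigoriev~\cite{Gri} and Schoenebeck~\cite{Sch}, and Tulsiani~\cite{Tul} developed it over larger fields. We include that argument for completeness. Constraints based on Reed--Solomon-type codes gave polynomial gaps in~\cite{BCGVZ,CMMV}. Random subsampling of games was used to control girth in~\cite{DKR,DZ,DNZ} and degree in~\cite{Man}. The root-counting property of our first family of maps is in the spirit of subspace designs~\cite{GK}.

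\section{Preliminaries: Lasserre Hierarchy}

\begin{definition}[Lasserre hierarchy~\cite{Las}]
Consider an LP in variables $(\xi_e)_{e\in E}$. A level-$r$ solution is a vector $(y_I)_{I\subseteq E}$ with entries in $[0,1]$ and $y_\varnothing=1$, such that the \emph{moment matrix} $(y_{I\cup J})_{|I|,|J|\le r+1}$ is positive semidefinite (PSD), and so is the \emph{slack moment matrix}
\[
\Big(\sum_{e}z_e\,y_{I\cup J\cup\{e\}}-z_0\,y_{I\cup J}\Big)_{|I|,|J|\le r}
\]
of every LP constraint $\sum_e z_e\xi_e\ge z_0$.
\end{definition}

We will build such solutions from pseudo-expectations. Let $U$ be a finite set of vertices and $\Sigma$ a finite set of labels. Let $\J_j$ be the real span of the functions of $x\in\Sigma^U$ that depend on at most $j$ of the labels $x_u$. A product of functions in $\J_i$ and $\J_j$ lies in $\J_{i+j}$. A \emph{pseudo-expectation of degree $D$} is a linear map $\pE:\J_D\to\mathbb R$ with $\pE[1]=1$ and $\pE[f^2]\ge0$ for all $f\in\J_{\lfloor D/2\rfloor}$.

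\section{Colored Games}\label{sec:game}

Let $p$ be a large prime and $\F=\F_p$. A \emph{projection system} consists of a set $\C$ of $Q$ colors, $\F$-vector spaces $\Sigma$ and $\Gamma$ with $|\Gamma|=Q^2$, and a linear surjection $\pi_c:\Sigma\to\Gamma$ for each $c\in\C$. We use two systems. Each comes with a \emph{fiber size} $\Phi$.

\paragraph{System I.} Fix $m\ge1$. For $a\in\F$ and any $j$, define $\nabla_a:\F^{j+1}\to\F^j$ by $(\nabla_ay)_i=y_{i+1}-ay_i$ for $0\le i<j$. This map is onto and has a one-dimensional kernel. Set
\[
\C=\F^m,\qquad \Sigma=\F^{3m},\qquad \Gamma=\F^{2m},\qquad \pi_c=\nabla_{c_m}\circ\dots\circ\nabla_{c_1},\qquad \Phi=Q^3.
\]

\paragraph{System II.} Let $\C=\F$ and $\Gamma=\F^2$. Let $\Sigma=\F^6$ be the space of pairs $(f,g)$ of polynomials of degree at most two. Set $\pi_c(f,g)=(f(c),g(c))$ and $\Phi=Q$. This system is needed only for undirected spanners.

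\begin{definition}[Colored game]
A \emph{colored game} consists of a bipartite graph $H=(A,B,E_H)$, a color $c(u)\in\C$ for each vertex, and a shift $b_{c,c'}\in\Gamma$ for each ordered pair of colors. A left pair $(c,x)\in\C\times\Sigma$ is \emph{compatible} with a right pair $(c',x')$ if
\[
\pi_{c'}(x)+\pi_c(x')=b_{c,c'}.
\]
Labels $x_u,x_v$ \emph{satisfy} an edge $uv$, with $u\in A$ and $v\in B$, if $(c(u),x_u)$ is compatible with $(c(v),x_v)$.
\end{definition}

Write $\one_{uv}(x)$ for the indicator that $uv$ is satisfied. A pseudo-expectation of degree $D$ on $\Sigma^{A\cup B}$ \emph{satisfies} $uv$ if $\pE[\one_{uv}f]=\pE[f]$ for all $f\in\J_{D-2}$.

A \emph{list assignment} gives each vertex a set $S_u\subseteq\Sigma$. It \emph{covers} $uv$ if some labels in $S_u$ and $S_v$ satisfy $uv$. Its \emph{cost} is $\sum_u|S_u|$ plus the number of uncovered edges.

The next lemma is our main technical result. Its proof is in Appendix~\ref{app:game}.

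\begin{lemma}\label{lem:game}
Fix System I (with a fixed $m$) or System II, and constants $0<\delta<1/2$, $\kappa>0$ and $a\ge1$. Let $p$ be sufficiently large. Let $H_0$ be a bipartite graph with $n_0\le Q^a$ vertices, maximum degree at most $Q$, and at least $\kappa n_0Q$ edges. For every positive multiple $N$ of $n_0\Phi$ there is a colored game on an $N$-vertex graph $H$ with these properties:
\begin{enumerate}
\item The girth of $H$ is at least that of $H_0$, and no vertex has two neighbors of the same color.
\item Some pseudo-expectation of degree $\Omega(Q^{\delta/4})$ satisfies every edge.
\item Every list assignment has cost $\Omega(NQ^{1-2\delta})$.
\end{enumerate}
The hidden constants depend only on $m,\delta,\kappa,a$.
\end{lemma}

\section{Lasserre Integrality Gap for \textsc{Directed $t$-Spanner}}\label{sec:dir}

We first recall the relaxation. We then turn the game for System I into a digraph and bound its fractional and integral optima.

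\subsection{Spanner LPs and Their Lasserre Lifts}

Each of our problems has a set of demands, and each demand $(u,v)$ has a set $\mathcal P_{u,v}$ of permitted paths. For spanners the demands are the edges of $G=(V,E)$, and the permitted paths are the $u$--$v$ paths with at most $t$ edges. Let $\mathcal Z^{u,v}$ be the set of $z\in[0,1]^E$ with $\sum_{e\in P}z_e\ge1$ for all $P\in\mathcal P_{u,v}$. The LP is
\[
\min\sum_{e\in E}\xi_e\quad\text{subject to}\quad \xi\ge0,\qquad \sum_{e\in E}z_e\xi_e\ge1\ \text{ for every demand $(u,v)$ and every $z\in\mathcal Z^{u,v}$}.
\]
As shown in~\cite{DNZ}, this is the projection of the flow LP of~\cite{DK} onto its edge variables. The level-$r$ Lasserre SDP minimizes $\sum_ey_{\{e\}}$ over the level-$r$ solutions of this LP.

\subsection{Spanner Instance}\label{sec:inst}

Use System I, so that $Q=p^m$, and let $t\ge m+2$. Apply Lemma~\ref{lem:game} with $H_0=K_{Q,Q}$, $\kappa=1/2$ and $a=2$. Here $n_0\Phi=2Q^4$, and we take $N=2tp^2Q^4$. We begin with the network that checks compatibility.

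\begin{claim}\label{cl:net}
There is a digraph with layers $W_0,\dots,W_{t-2}$ of $Q^4$ vertices each, and at most $tp^2Q^4$ edges, each going from one layer to the next, with the following property. The layers $W_0$ and $W_{t-2}$ are copies of $\C\times\Sigma$, and $(c,x)\in W_0$ reaches $(c',x')\in W_{t-2}$ if and only if the two pairs are compatible.
\end{claim}

\begin{proof}
For $0\le j\le m$ let $U_j=\C\times\F^j\times\F^{3m-j}$, a set of size $Q^4$. For $j<m$ and each $a\in\F$, draw an edge from $(c,(a_1,\dots,a_j),y)\in U_j$ to $(c,(a_1,\dots,a_j,a),\nabla_ay)\in U_{j+1}$. Between consecutive sets, all out-degrees and in-degrees equal $p$. The vertices of $U_m$ reachable from $(c,x)\in U_0$ are exactly $(c,c',\pi_{c'}(x))$ for $c'\in\C$.

Take a second copy $U'_0,\dots,U'_m$ with all edges reversed, and identify $(c,c',y)\in U_m$ with $(c',c,b_{c,c'}-y)\in U'_m$. Now $(c,x)\in U_0$ reaches $(c',x')\in U'_0$ exactly when $b_{c,c'}-\pi_{c'}(x)=\pi_c(x')$.

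The sequence $U_0,\dots,U_m=U'_m,\dots,U'_0$ has $2m+1$ sets. Keep every other set, starting with $U_0$, and call these $W_0,\dots,W_m$. Join a vertex of $W_i$ to a vertex of $W_{i+1}$ if there was a two-edge path from the first to the second. This preserves reachability and uses at most $p^2Q^4$ edges per step. Finally, append $t-m-2$ copies of $W_m$, joined consecutively by identity matchings.
\end{proof}

The digraph $G$ has vertex set $A\cup W_0\cup\dots\cup W_{t-2}\cup B$ and the following edges.
\begin{itemize}
\item $E_M$ consists of the edges from Claim~\ref{cl:net}.
\item $E_{Labels}$ has an edge $e(u,x)$ for each $u\in A\cup B$ and $x\in\Sigma$. If $u\in A$, it goes from $u$ to $(c(u),x)\in W_0$. If $u\in B$, it goes from $(c(u),x)\in W_{t-2}$ to $u$.
\item $E_{Stars}$ has edges in both directions between $(c,0)$ and $(c,x)$ for all $c$ and all $x\ne0$, inside $W_0$ and inside $W_{t-2}$.
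\item $E_{Outer}$ consists of the edges of $H$, directed from $A$ to $B$.
\end{itemize}
There are $N+(t-1)Q^4\le3tp^{4m+2}$ vertices.

\begin{claim}\label{cl:path}
Let $(u,v)\in E_{Outer}$. Every permitted path for $(u,v)$, other than the edge itself, begins with $e(u,x)$ and ends with $e(v,x')$ for labels $x,x'$ that satisfy $uv$. Conversely, any such labels give a permitted path made of $e(u,x)$, edges of $E_M$, and $e(v,x')$.
\end{claim}

\begin{proof}
No edge enters $A$ or leaves $B$, so a path that contains an outer edge is just that edge. Any other $u$--$v$ path must advance through $A,W_0,\dots,W_{t-2},B$, which already takes $t$ edges. Hence a permitted one uses no star edge, and Claim~\ref{cl:net} gives both statements.
\end{proof}

\subsection{Fractional Solution}

For each edge $e$ we define a $0/1$ function $Z_e$ of the labeling $x\in\Sigma^{A\cup B}$. Set $Z_e=1$ on $E_M\cup E_{Stars}$ and $Z_e=0$ on $E_{Outer}$. Let $Z_{e(u,x')}$ be the indicator of $x_u=x'$. Write $Z_I=\prod_{e\in I}Z_e$.

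Let $\pE$ be the pseudo-expectation from Lemma~\ref{lem:game}, let $D$ be its degree, and suppose $4r+4\le D$. Define
\begin{equation}\label{eq:y}
y_I=\pE[Z_I]\quad\text{for }|I|\le2r+2,\qquad y_I=0\quad\text{for larger }I.
\end{equation}

\begin{lemma}\label{lem:obj}
The objective value of $y$ is at most $2N$.
\end{lemma}

\begin{proof}
For each $u$ we have $\sum_{x'}Z_{e(u,x')}=1$, so the label edges contribute $N$. The other edges contribute $|E_M|+|E_{Stars}|\le tp^2Q^4+4Q^4\le N$.
\end{proof}

\subsubsection{Feasibility}

We state the feasibility argument in a form that covers all four of our problems. Suppose each $Z_e$ is a $0/1$ function of at most one label. Call a demand \emph{locally served} if there are a set $X\subseteq A\cup B$ and a function $h$ such that:
\begin{itemize}
\item either $|X|\le1$ and $h=1$, or $X=\{u,v\}$ is an edge of $H$ and $h=\one_{uv}$; and
\item for every labeling $x$ with $h(x)=1$, the demand has a permitted path on which every $Z_e$ depends only on labels in $X$ and has $Z_e(x)=1$.
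\end{itemize}

\begin{lemma}\label{lem:feas}
Suppose every demand is locally served, and $\pE$ has degree $D\ge4r+4$ and satisfies every edge of $H$. Then \eqref{eq:y} is a level-$r$ solution.
\end{lemma}

\begin{proof}
Clearly $y_\varnothing=1$. For $|I|\le2r+2$ we have $y_I=\pE[Z_I^2]\ge0$ and $1-y_I=\pE[(1-Z_I)^2]\ge0$.

Given a real vector $\lambda$ indexed by the rows of one of the matrices, put $f=\sum_I\lambda_IZ_I$. The quadratic form of the moment matrix at $\lambda$ is $\pE[f^2]\ge0$. For the slack moment matrix of $\xi_e\ge0$ it is $\pE[(Z_ef)^2]\ge0$.

Now fix a demand, its $X$ and $h$, and one of its constraint vectors $z$. Let $E_X$ be the set of edges whose functions depend only on labels in $X$, and let $g=\sum_{e\in E_X}z_eZ_e-1$. Wherever $h=1$, some permitted path lies in $E_X$ and has all $Z_e=1$, so $g\ge0$ there. Thus $hg$ is a nonnegative function of at most two labels. Here $f\in\J_r$, so $gf^2\in\J_{D-2}$ and $\pE[gf^2]=\pE[hgf^2]$. The quadratic form of the slack moment matrix is therefore
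\[
\pE\Big[\Big(\sum_ez_eZ_e-1\Big)f^2\Big]=\pE\Big[\big(\sqrt{hg}\,f\big)^2\Big]+\sum_{e\notin E_X}z_e\,\pE\big[(Z_ef)^2\big]\ \ge\ 0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:served}
Every edge of $G$ is locally served.
\end{lemma}

\begin{proof}
An edge of $E_M\cup E_{Stars}$ serves itself, with $X=\varnothing$. For $e(u,x')$ take $X=\{u\}$. This edge is spanned by $e(u,x_u)$ together with at most two star edges, and $t\ge3$. For an outer edge $(u,v)$ take $X=\{u,v\}$ and use Claim~\ref{cl:path}.
\end{proof}

\subsection{Integral Solutions}

\begin{lemma}\label{lem:int}
Every $t$-spanner of $G$ has $\Omega(NQ^{1-2\delta})$ edges.
\end{lemma}

\begin{proof}
Given a spanner, let $S_u$ be the set of labels $x$ for which it contains $e(u,x)$. By Claim~\ref{cl:path}, the spanner contains every outer edge that these lists fail to cover. Its size is therefore at least the cost of the list assignment, and Lemma~\ref{lem:game} applies.
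\end{proof}

\subsection{Proof of Theorem~\ref{thm:dir}}\label{sec:proof}

Set $\delta=\eps/(3\alpha)$. Let $p$ be the largest prime with $3tp^{4m+2}\le n$, and add isolated vertices to $G$ until it has $n$ vertices. By Bertrand's postulate, $Q=p^m=\Theta((n/t)^\alpha)$.

Lemmas~\ref{lem:obj}, \ref{lem:feas} and~\ref{lem:served} give a solution of value at most $2N$ at every level up to $\Omega(Q^{\delta/4})=\Omega((n/t)^{\eps/12})$. By Lemma~\ref{lem:int}, the gap is $\Omega(Q^{1-2\delta})=\Omega((n/t)^{\alpha-2\eps/3})$. The hidden constants depend only on $m$ and $\eps$, so the stated bounds hold once $n/t$ is large. \qed

\section{Lasserre Integrality Gap for Undirected $(2k-1)$-Spanner}

Without directions, an outer edge might be spanned by other outer edges, or by a detour through a shared label gadget. The first property in Lemma~\ref{lem:game} will exclude both, once we attach paths to the game vertices as in~\cite{DKR,DZ,DNZ}.

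\subsection{Spanner Instance}

Use System I with $m=1$ if the first term attains the maximum in Theorem~\ref{thm:undir}, and System II otherwise. In both cases $Q=p$.

Take a graph of girth greater than $2k$ with $n_1=\lceil p^{1/\gamma}\rceil$ vertices and $\Omega(n_1p)$ edges. Pass to a bipartite subgraph with $\Omega(n_1p)$ edges but at most $n_1p$ edges. Split each vertex of degree $d>p$ into $\lceil d/p\rceil$ vertices of degree at most $p$. Splitting does not decrease the girth. The resulting graph $H_0$ has $n_0\le3n_1$ vertices and meets the hypotheses of Lemma~\ref{lem:game} for suitable constants $\kappa$ and $a$.

Apply the lemma with $N$ the least multiple of $n_0\Phi$ that is at least $|\Sigma|^2$. Then $N=\Theta(p^{\max\{6,\,1/\gamma+3\}})$ in System I and $N=\Theta(p^{\max\{12,\,1/\gamma+1\}})$ in System II. By the choice of system, $N=\Theta(p^{1/\alpha})$.

To form $G$, start from $H$, whose edges we again call outer edges. Add a left copy and a right copy of $\C\times\Sigma$, whose elements we call \emph{label vertices}. Then add the following edges.
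\begin{itemize}
\item Attach to each $u\in A\cup B$ a new path of $k-2$ edges, ending at a vertex $\hat u$. If $k=2$ then $\hat u=u$.
\item For each $x\in\Sigma$, join $\hat u$ by an edge $e(u,x)$ to $(c(u),x)$, in the left copy if $u\in A$ and in the right copy if $u\in B$.
\item In each copy, join $(c,0)$ to $(c,x)$ by a star edge for all $c$ and all $x\ne0$.
\item Join compatible left and right label vertices by middle edges.
\end{itemize}
Since each $\pi_c$ is onto, there are $Q^2|\Sigma|^2/|\Gamma|=|\Sigma|^2\le N$ middle edges. The graph has $O(N)$ vertices.

\begin{claim}\label{cl:upath}
The permitted paths for an outer edge $uv$ are the edge itself and the following ones. For labels $x,x'$ that satisfy $uv$, go from $u$ to $\hat u$, follow $e(u,x)$, a middle edge and $e(v,x')$, and go from $\hat v$ to $v$.
\end{claim}

\begin{proof}
The paths described have at most $2k-1$ edges. Conversely, take a simple $u$--$v$ path with at most $2k-1$ edges, and cut it at its visits to $A\cup B$. Each piece is an outer edge or an \emph{excursion}, whose interior is nonempty and avoids $A\cup B$. If there is no excursion, the path is the edge $uv$, since $H$ has girth greater than $2k$.

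An excursion joins distinct vertices $w,w'\in A\cup B$. It takes $k-1$ edges to reach its first label vertex and $k-1$ more after its last one. So it has at least $2k-2$ edges. As $4k-4>2k-1$, there is only one excursion.

Suppose it has exactly $2k-2$ edges. Then it contains a single label vertex, so $w$ and $w'$ have the same side and the same color. Since $u$ and $v$ are on opposite sides, the rest of the path is one outer edge. Then $w$ and $w'$ are both neighbors of $u$, or both neighbors of $v$, in $H$. This contradicts Lemma~\ref{lem:game}.

Hence the excursion has $2k-1$ edges and is the whole path. Its first and last label vertices are adjacent and lie in opposite copies, so a middle edge joins them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:undir}}

Set $Z_e=1$ on the attached paths, the stars and the middle edges. Set $Z_e=0$ on outer edges, and let $Z_{e(u,x')}$ indicate $x_u=x'$. Every edge is locally served, by the proof of Lemma~\ref{lem:served} with Claim~\ref{cl:upath} in place of Claim~\ref{cl:path}. Lemma~\ref{lem:feas} gives a solution at every level up to $\Omega(p^{\delta/4})$. Its value is at most $(k-2)N+2p|\Sigma|+|\Sigma|^2+N=O(N)$.

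By Claim~\ref{cl:upath}, the label edges of a spanner define a list assignment whose cost is at most the size of the spanner. So every spanner has $\Omega(Np^{1-2\delta})$ edges.

Take $\delta=\eps/(3\alpha)$. Choose a prime $p=\Theta(n^\alpha)$ for which $G$ has at most $n$ vertices, and pad $G$ with isolated vertices. The gap is $\Omega(n^{\alpha-2\eps/3})$ at every level up to $\Omega(n^{\eps/12})$, which proves the theorem. \qed

\appendix

\section{Proofs from Section~\ref{sec:game}}\label{app:game}

This appendix proves Lemma~\ref{lem:game}. We work with $N=n_0\Phi$ and treat larger multiples at the end. Asymptotics are as $p\to\infty$, and ``with high probability'' means with probability $1-o(1)$. Put
\[
\theta=Q^{-\delta},\qquad \ell=Q^{1-2\delta},\qquad R=Q^{\delta/4},\qquad C=6(a+6)/\delta.
\]

\subsection{The Random Game}

Choose the shifts $b_{c,c'}\in\Gamma$ independently and uniformly. Replace each vertex of $H_0$ by a \emph{fiber} of $\Phi$ vertices, with $\Phi/Q$ of each color. Two vertices are \emph{candidates} for each other if their fibers are adjacent in $H_0$. Since $H_0$ has maximum degree at most $Q$, each vertex has at most $\Phi$ candidates of any given color.

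Form $H_1$ by joining each candidate pair independently with probability $\theta/\Phi$. Its expected number of edges is
\[
M=\theta\Phi\,|E(H_0)|\ge\kappa\theta QN.
\]
By Chernoff bounds, with high probability $H_1$ has $(1\pm o(1))M$ edges and maximum degree at most $2\theta Q$.

An edge $uv$ is \emph{conflicting} if $u$ has another neighbor with the same fiber or the same color as $v$, or if this holds with $u$ and $v$ exchanged. Given that $uv$ is present, each of these four events has probability at most $\theta$. So the expected number of conflicting edges is at most $4\theta M=o(M)$.

For $\psi\in\Gamma^{E(H_1)}$, define its \emph{boundary} $\partial\psi\in\Sigma^{A\cup B}$ by
\[
\partial\psi(u)=\sum_{v:\,uv\in E(H_1)}\pi_{c(v)}^{\mathsf T}\psi_{uv}.
\]
Write $|\psi|$ for the number of edges, and $|\partial\psi|$ for the number of vertices, with a nonzero value.

In System I, identify vectors with polynomials in $Y$ through their coefficients. Then $\nabla_a^{\mathsf T}$ is multiplication by $Y-a$. Hence $\pi_c^{\mathsf T}$ is multiplication by $P_c=\prod_{j=1}^m(Y-c_j)$. In System II, $\pi_c^{\mathsf T}$ maps $(\psi^1,\psi^2)$ to $\big(\psi^1\cdot(1,c,c^2),\ \psi^2\cdot(1,c,c^2)\big)$.

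We want every small $\psi$ to have a large boundary. The following objects will describe the possible failures. Let $w,\beta\ge1$ be integers.

In System I, a \emph{$(w,\beta)$-witness} consists of a subgraph $F\subseteq H_1$ with $w$ edges, a vector $\psi$ with support $E(F)$, an ordering $u_1,\dots,u_\nu$ of $V(F)$, and a set $T$ of $\beta$ vertices of $F$, such that:
\begin{itemize}
\item every $u_i$ with $i>1$ has an earlier neighbor in $F$; and
\item every $u_i\notin T$ has a later neighbor in $F$ and has $\partial\psi(u_i)=0$.
\end{itemize}
In System II, a \emph{$(w,\beta)$-witness} is a connected subgraph of $H_1$ with $w$ edges and $\nu\le w/2+\beta$ vertices.

\begin{claim}\label{cl:count}
For $w\le R$, the expected number of $(w,\beta)$-witnesses is at most $NQ^{3(\beta-1)}Q^{-\delta w/3}$.
\end{claim}

\begin{proof}
Witnesses are connected, so $\nu\le w+1$. Fix $\nu$. There are at most $\nu^{2w}$ graphs with $w$ edges on $\nu$ ordered positions, and at most $N$ choices of the first vertex.

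\emph{System I.} There are at most $2^\nu$ choices for the positions of $T$. We next count the colors and the values of $\psi$. For $i=1,\dots,\nu$ in turn, and for each edge from position $i$ to a later position $j$, record the pair $(c(u_j),\psi_{u_iu_j})$. Each pair has at most $Q\cdot Q^2=\Phi$ possible values. When we reach position $i$, we already know the colors of all earlier positions and the values of $\psi$ on the edges from them to $i$.

If $u_i\notin T$, at least one pair is recorded at step $i$. For the last such pair, the equation $\partial\psi(u_i)=0$ determines the product $P_{c(u_j)}\psi_{u_iu_j}$ from data recorded earlier. This product is a nonzero polynomial of degree less than $3m$, and every coordinate of $c(u_j)$ is one of its roots. So there are at most $K=(3m)^m$ choices of $c(u_j)$, and each determines $\psi_{u_iu_j}$. This saving occurs at $\nu-\beta$ steps. The colors and $\psi$ therefore have at most $K^\nu\Phi^{w-\nu+\beta}$ choices.

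Given the colors, each $u_i$ with $i>1$ is a candidate of prescribed color for an earlier vertex, so it has at most $\Phi$ choices. The $w$ distinct edges are all present with probability at most $(\theta/\Phi)^w$. The expectation for this $\nu$ is thus at most
\[
\nu^{2w}N\,(2K)^\nu\,\Phi^{w-\nu+\beta}\,\Phi^{\nu-1}(\theta/\Phi)^w=\nu^{2w}(2K)^\nu N\theta^wQ^{3(\beta-1)}.
\]

\emph{System II.} Order the vertices so that each one after the first has an earlier neighbor. Each of these has at most $Q\Phi=Q^2$ choices. The expectation for this $\nu$ is at most
\[
\nu^{2w}NQ^{2(\nu-1)}(\theta/Q)^w\le\nu^{2w}N\theta^wQ^{2(\beta-1)}.
\]
This is within the System I bound if we put $K=1$.

Finally, sum over $\nu$, using $\nu\le2w\le2R$ and $w+1\le2^w$. The total is at most $NQ^{3(\beta-1)}(32K^2R^2\theta)^w$. For large $p$ we have $32K^2R^2\theta=32K^2Q^{-\delta/2}\le Q^{-\delta/3}$.
\end{proof}

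Obtain $H$ from $H_1$ by deleting all conflicting edges, and all edges of $(w,1)$-witnesses with $w\le R$. The expected number of edges of the second kind is at most $\sum_{w\ge1}wNQ^{-\delta w/3}=o(M)$. By Markov's inequality, with high probability $|E_H|\ge0.9M$.

We also have $N\le Q^{a+3}$. So if $w>C\beta$, then $NQ^{3(\beta-1)}\le Q^{(a+6)\beta}\le Q^{\delta w/6}$. The expected number of witnesses with $C\beta<w\le R$ is thus at most $\sum_{w\ge1}wQ^{-\delta w/6}=o(1)$. From now on we assume there are none.

Property 1 of Lemma~\ref{lem:game} follows from the deletion of conflicting edges. The statement about colors is immediate. Moreover, the neighbors of a vertex lie in distinct fibers. A cycle in $H$ therefore projects to a closed non-backtracking walk in $H_0$, and this walk contains a cycle that is no longer than it.

\subsection{Expansion}

\begin{lemma}\label{lem:exp}
Every $\psi\in\Gamma^{E_H}$ with $|\psi|\le R$ satisfies $|\psi|\le C|\partial\psi|$.
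\end{lemma}

\begin{proof}
Let $\psi$ be a counterexample with $w=|\psi|$ as small as possible, and let $F$ be the graph formed by its support. Both $|\psi|$ and $|\partial\psi|$ are additive over components, so $F$ is connected. Let $T_0$ be the support of $\partial\psi$, and put $\beta=\max\{1,|T_0|\}$.

We show that $F$ is the graph of a $(w,\beta)$-witness. This gives a contradiction. If $\beta=1$, the edges of $F$ were deleted. If $\beta>1$, then $C\beta<w\le R$, and no such witness exists.

\emph{System II.} The neighbors of a vertex have distinct colors, and any three distinct vectors $(1,c,c^2)$ are linearly independent. So every vertex of $F$ outside $T_0$ has degree at least $4$ in $F$. Hence $2w\ge4(|V(F)|-\beta)$, as required.

\emph{System I.} Every $\psi'\in\Gamma^{E_H}$ obeys the conservation law
\[
\sum_{u\in A}P_{c(u)}\,\partial\psi'(u)=\sum_{uv\in E_H}P_{c(u)}P_{c(v)}\psi'_{uv}=\sum_{v\in B}P_{c(v)}\,\partial\psi'(v).
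\]
In particular, $|\partial\psi'|$ is never equal to $1$.

If $T_0=\varnothing$, let $F^*=F$. This graph has minimum degree at least two, because each $\pi_c^{\mathsf T}$ is injective. Otherwise, form $F^*$ by adding to $F$ a new vertex $*$ adjacent to all of $T_0$. In both cases $F^*$ is connected and has at least three vertices.

We claim that $F^*$ is $2$-connected. Suppose $o$ is a cut vertex. Since $F$ is connected, $o\ne*$. Take a component $U$ of $F^*-o$ that does not contain $*$. Then $U\cap T_0=\varnothing$. Let $\psi'\ne0$ be the restriction of $\psi$ to the edges that meet $U$. Its boundary vanishes everywhere except possibly at $o$, so by the conservation law $\partial\psi'=0$. Thus $\psi'$ is a counterexample too. It is also smaller than $\psi$. If $T_0=\varnothing$, it omits the edges that meet another component, and otherwise $\partial\psi'\ne\partial\psi$. This contradicts minimality.

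We now use the $st$-numbering theorem~\cite{LEC}: for any edge $\{s,s'\}$ of a $2$-connected graph, the vertices can be ordered with $s$ first and $s'$ last so that every other vertex has both an earlier and a later neighbor. If $T_0=\varnothing$, apply it to any edge and let $T=\{s'\}$. Otherwise, apply it with $s\in T_0$ and $s'=*$, remove $*$ from the ordering, and let $T=T_0$. Either way we obtain a $(w,\beta)$-witness.
\end{proof}

\subsection{The Pseudo-Expectation}

We prove Property 2 by the method of~\cite{Gri,Sch,Tul}, using only Lemma~\ref{lem:exp}. Let $D=\lfloor R/(2C)\rfloor$ and $\omega=e^{2\pi i/p}$. For $\chi\in\Sigma^{A\cup B}$, let $|\chi|$ be the number of vertices where $\chi$ is nonzero, and let $\phi_\chi(x)=\omega^{\langle\chi,x\rangle}$. The characters $\phi_\chi$ with $|\chi|\le j$ form a basis of the complexification of $\J_j$. Write $\langle\psi,b\rangle=\sum_{uv}\langle\psi_{uv},b_{c(u),c(v)}\rangle$, where $u\in A$ and $v\in B$.

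Call $\chi$ \emph{derivable} if $|\chi|\le D$ and $\chi=\partial\psi$ for some $\psi\in\Gamma^{E_H}$ with $|\psi|\le R$. By Lemma~\ref{lem:exp}, any such $\psi$ has $|\psi|\le R/2$. It is unique, since the difference of two choices has at most $R$ edges and zero boundary. Denote it by $\psi_\chi$. The bound $R/2$ also gives the following closure property:
\begin{equation}\label{eq:add}
\text{if $\chi,\chi'$ are derivable and $|\chi\pm\chi'|\le D$, then $\chi\pm\chi'$ is derivable and $\psi_{\chi\pm\chi'}=\psi_\chi\pm\psi_{\chi'}$.}
\end{equation}

For $|\chi|\le D$, set $\pE[\phi_\chi]=\omega^{\langle\psi_\chi,b\rangle}$ if $\chi$ is derivable and $\pE[\phi_\chi]=0$ otherwise. Extend this linearly. Then $\pE[1]=1$. Since $\psi_{-\chi}=-\psi_\chi$, real functions receive real values.

For positivity, consider the vectors with $|\chi|\le D/2$, and write $\chi\sim\chi'$ when $\chi-\chi'$ is derivable. By \eqref{eq:add} this is an equivalence relation. Choose a representative $\chi_0$ in each class. Within a class we have $\psi_{\chi-\chi'}=\psi_{\chi-\chi_0}-\psi_{\chi'-\chi_0}$. So a real function $f=\sum_\chi\hat f(\chi)\phi_\chi$ in $\J_{\lfloor D/2\rfloor}$ has
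\[
\pE[f^2]=\sum_{\chi,\chi'}\hat f(\chi)\overline{\hat f(\chi')}\,\pE[\phi_{\chi-\chi'}]=\sum_{\chi_0}\Big|\sum_{\chi\sim\chi_0}\hat f(\chi)\,\omega^{\langle\psi_{\chi-\chi_0},b\rangle}\Big|^2\ge0.
\]

Finally, fix an edge $uv$. Orthogonality of characters gives
\[
\one_{uv}=\frac1{|\Gamma|}\sum_\psi\omega^{-\langle\psi,b\rangle}\phi_{\partial\psi},
\]
where $\psi$ ranges over the vectors that vanish off $uv$. Each such $\partial\psi$ is derivable, with $\psi_{\partial\psi}=\psi$. Let $|\chi|\le D-2$. By \eqref{eq:add}, $\chi+\partial\psi$ is derivable exactly when $\chi$ is, and in either case $\pE[\phi_{\chi+\partial\psi}]=\omega^{\langle\psi,b\rangle}\pE[\phi_\chi]$. Averaging over $\psi$ gives $\pE[\one_{uv}\phi_\chi]=\pE[\phi_\chi]$. So $\pE$ satisfies $uv$.

\subsection{List Assignments}

We prove Property 3. Call a list \emph{short} if it has at most $\ell$ labels. There are at most $(|\Sigma|+1)^\ell=e^{O(\ell\log Q)}$ short lists. We use the randomness of the shifts first and that of $H_1$ second.

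\begin{claim}\label{cl:colors}
With high probability over the shifts, the following holds for all families of short lists $(S_c)_{c\in\C}$ and $(S'_{c'})_{c'\in\C}$. At most $Q^2/10$ pairs $(c,c')$ have $b_{c,c'}\in\pi_{c'}(S_c)+\pi_c(S'_{c'})$.
\end{claim}

\begin{proof}
For fixed lists these $Q^2$ events are independent, and each has probability at most $\ell^2/Q^2=Q^{-4\delta}$. More than a tenth of them occur with probability at most $2^{Q^2}Q^{-4\delta Q^2/10}\le e^{-Q^2}$. There are only $e^{O(Q\ell\log Q)}=e^{o(Q^2)}$ families of lists.
\end{proof}

Fix shifts with this property.

\begin{claim}\label{cl:short}
With high probability over $H_1$, every assignment of short lists covers at most $M/5$ edges of $H_1$.
\end{claim}

\begin{proof}
Fix such an assignment and an edge of $H_0$. In each of its two fibers, pick one vertex of each color uniformly at random. By Claim~\ref{cl:colors}, at most a tenth of the $Q^2$ resulting pairs have lists containing satisfying labels. All $\Phi^2$ candidate pairs between the two fibers are equally likely to be picked. So at most a tenth of them have such lists.

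The number of covered edges of $H_1$ is therefore binomial with mean at most $M/10$. It exceeds $M/5$ with probability at most $e^{-M/30}$. The number of assignments is $e^{O(N\ell\log Q)}$, which is $e^{o(M)}$ because $M\ge\kappa NQ^{1-\delta}$. A union bound finishes the proof.
\end{proof}

Fix an outcome for which all the high-probability events of this appendix hold. Consider any list assignment on $H$, with total list size $s$ and with $s'$ uncovered edges. At most $s/\ell$ vertices have lists that are not short, and these vertices touch at most $2\theta Qs/\ell$ edges. Emptying their lists and applying Claim~\ref{cl:short} gives
\[
0.9M\le|E_H|\le s'+M/5+2\theta Qs/\ell.
\]
So either $s'\ge M/3\ge\kappa N\ell/3$, or $s\ge M\ell/(6\theta Q)\ge\kappa N\ell/6$. In both cases the cost is at least $\kappa N\ell/6$.

For a larger multiple $N$ of $n_0\Phi$, take disjoint copies of $H$ with the same colors and shifts. Property 1 is preserved. Costs add over the copies, so Property 3 is preserved. The inequality of Lemma~\ref{lem:exp} also adds over the copies, and it implies Property 2 as before. This completes the proof of Lemma~\ref{lem:game}. \qed

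\section{Directed Steiner Network and Shallow-Light Steiner Network}\label{app:ext}

Both problems use the LP of Section~\ref{sec:dir}, as in~\cite{DNZ}. For DSN all directed paths for a demand are permitted. For SLSN the permitted paths are those with at most $L$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Choose $m$ with $\frac1{8m+4}\le\eps/2$, so that $\alpha=\frac m{4m+2}\ge\frac14-\frac\eps2$. Build the digraph of Section~\ref{sec:inst} with $t=m+2$. Remove $E_{Outer}$ and $E_{Stars}$, and make the edges of $H$ the demands. This is the DSN instance. For SLSN, forget the directions and set $L=m+2$.

In both instances, a permitted path for $(u,v)$ must pass through $A,W_0,\dots,W_{t-2},B$ in order, visiting each set once. By Claim~\ref{cl:net}, there is such a path through $e(u,x)$ and $e(v,x')$ exactly when $x,x'$ satisfy $uv$. Such labels exist because the maps $\pi_c$ are onto, so the instances are feasible.

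With the same functions $Z_e$ as before, every demand is locally served. Lemma~\ref{lem:feas} therefore gives a solution of value at most $2N$ at every level up to $\Omega(Q^{\delta/4})$. On the other hand, the label edges of an integral solution define a list assignment that covers all of $E_H$. By Lemma~\ref{lem:game} there are $\Omega(NQ^{1-2\delta})$ such edges.

Choose $p$ and $\delta$ as in Section~\ref{sec:proof}, with $\eps/2$ in place of $\eps$. For large $n$, the gap at level $\lfloor n^{\eps/26}\rfloor$ is at least $n^{\alpha-\eps/2}\ge n^{1/4-\eps}$.
\end{proof}

\end{document}
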